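\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\KL}{\mathrm{KL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp and uniform recovery guarantees\\ for structured sparsity and structured acquisition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many imaging devices acquire their measurements in blocks. Boyer, Bigot and Weiss attached a quantity $\Gamma(S,\pi)$ to a support $S$ of size $s$ and a distribution $\pi$ on the blocks. They proved that $O(\Gamma\ln(s)\ln(n/\varepsilon))$ random blocks recover a fixed vector of $\C^n$ supported on $S$, with probability $1-\varepsilon$. We strengthen this theorem in two ways. First, for arbitrary blocks, we bound the failure probability by a sum of one exponential term per coordinate. This gives in particular the optimal rate $O(\Gamma\ln(n/\varepsilon))$. Second, for a class of blocks that includes isolated measurements and parallel lines, a single draw of $O(\gamma\ln(2\gamma)\ln n)$ blocks recovers \emph{all} vectors on \emph{all} supports with $\Gamma(S,\pi)\le\gamma$, stably and robustly. This rate is also optimal, and an example shows that it fails for arbitrary blocks. We also lower the logarithmic exponent from $2$ to $3/2$ in a bound of Adcock, Boyer and Brugiapaglia for random signs.
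\end{abstract}

\section{Introduction}

In applications of compressed sensing such as Magnetic Resonance Imaging (MRI), the samples come in groups imposed by the device, and the supports of interest are far from arbitrary. A useful theory must say how many groups are needed for a given support. This paper determines the logarithmic factors in such a theory, both for one signal and for a whole class of signals.

\subsection{A brief history of support-dependent guarantees}

Let $x\in\C^n$ be supported on a set $S$ of size $s$. Let $A$ consist of $m$ blocks of measurements drawn independently from a distribution $\pi$. We say that $x$ is \emph{recovered} if it is the unique solution of
\begin{equation}\label{eq:BP}
\min_{z\in\C^n,\ Az=Ax}\|z\|_1 .
\end{equation}

\subsubsection{Recovery of a fixed signal}

Building on \cite{Gross,CP}, Boyer, Bigot and Weiss introduced two quantities $\Theta$, $\Upsilon$ and their maximum $\Gamma=\Gamma(S,\pi)$, recalled in Definition \ref{def:gamma}. Their main theorem \cite[Theorem 3.3]{BBW} gives recovery with probability $1-\varepsilon$ when
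\begin{equation}\label{eq:BBW}
m\gtrsim\Gamma\,\ln(s)\ln(n/\varepsilon).
\end{equation}
They also announce, without proof, that $\ln(s)$ can be removed \cite[Remark 3.5]{BBW}. The best proved bound that we know in this generality is that of Chun and Adcock \cite[Theorem 2.12]{CA}:
\begin{equation}\label{eq:CA}
m\gtrsim\Gamma\,\big(\ln(n/\varepsilon)+\ln(s)\ln(s/\varepsilon)\big).
\end{equation}
When $s$ is a power of $n$, both bounds are of order $\Gamma\ln^2n$.

\subsubsection{Recovery under random signs}

If the signs of $x$ are random, Adcock, Boyer and Brugiapaglia \cite[Theorem 3.3]{ABB} showed that $\Upsilon$ can be dropped: $m\gtrsim\Theta\ln^2(n/\varepsilon)$ is enough. They also prove bounds in terms of other coherence parameters, which we do not consider.

\subsubsection{Uniform recovery}

Uniform guarantees, in which one matrix serves a whole class of signals, are usually derived from the restricted isometry property (RIP). For isolated rows of a unitary matrix with entries of equal modulus, Haviv and Regev \cite{HR} obtained the RIP with $O(s\ln^2(s)\ln n)$ rows. Burstein, Iosevich and Krause \cite{BIK} recently reached $O(s\ln(2s)\ln(2en/s))$, which matches the lower bound of \cite{BLLMR}. For coherent transforms and sparsity by levels, Li and Adcock \cite{LA} proved an RIP in levels, with several more logarithms.

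\subsection{The need for new results}

Conditions \eqref{eq:BBW} and \eqref{eq:CA} concern a signal chosen before the blocks are drawn, whereas a scanner uses the same pattern for many images. The RIP does not close this gap at the right cost. For instance, to deduce the success of \eqref{eq:BP} from an RIP in levels, one pays the number of levels times the largest ratio between two local sparsities \cite{BH,LA}. Neither factor appears in $\Gamma$. To our knowledge, no uniform guarantee in terms of $\Gamma$ was available, even for isolated measurements.

\subsection{Contributions}

\begin{enumerate}
\item \emph{A fixed signal.} For arbitrary blocks, Theorem \ref{thm:fixed} bounds the failure probability coordinate by coordinate. It implies that $m\gtrsim\Gamma\ln(n/\varepsilon)$ suffices, which improves \eqref{eq:BBW} and \eqref{eq:CA} and is optimal. It is also stronger than the bound announced in \cite{BBW}, since it can give conditions free of $n$.
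\item \emph{All signals at once.} Theorem \ref{thm:uniform} gives stable and robust recovery, simultaneously for all supports with $\Gamma(S,\pi)\le\gamma$, when
\[
m\gtrsim\gamma\,\big((b+\ln\gamma)\ln n+\ln(1/\varepsilon)\big).
\]
Here $b$ is the \emph{local rank} of the blocks. It equals $1$ in every scheme analysed in \cite[Section 4]{BBW}. For $b=1$, the product $\gamma\ln\gamma\ln n$ is optimal.
\item \emph{A limit to uniformity.} Some restriction on the blocks is necessary. Proposition \ref{prop:limit} gives a partition of the Walsh matrix for which uniform recovery with $\gamma=4$ needs at least of the order of $\ln^3n$ blocks.
\item \emph{Random signs.} Proposition \ref{prop:signs} replaces $\Theta\ln^2(n/\varepsilon)$ by $\Theta\ln^{3/2}(n/\varepsilon)$.
\end{enumerate}

\subsection{Related methods in the literature}

The certificate in Theorem \ref{thm:fixed} is the golfing scheme of Gross \cite{Gross}, averaged over all orderings of the sample. Such a $U$-statistic certificate, with its term of degree $r$ represented through $r$ disjoint batches, is used for matrix completion by Yan et al.\ \cite{Yan}. What makes it work here under a bound on $\Gamma$ alone is a contraction estimate in $\ell_q$, obtained by interpolation (Lemma \ref{lem:in}).

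The proof of Theorem \ref{thm:uniform} builds on the entropic descent of \cite{BIK}, in which one relative entropy pays for multiplicative corrections at all scales. Bounding complexity by counting corrections is an older idea \cite{Zhang}, as is the sample compression argument \cite{LW} in our Step 2. The descent of \cite{BIK} uses a uniform bound on the matrix entries and approximates the energies of the measurements. Ours corrects first and second moments together, in a norm that changes with the current approximation. This lets $\Upsilon$ enter as a variance, and neither the support nor the signs have to be encoded.

The cubic identity behind Proposition \ref{prop:limit} is of the kind used in two-server private information retrieval \cite{WY}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the model and Section \ref{sec:main} states the theorems. Section \ref{sec:appli} applies them and discusses their sharpness. Section \ref{sec:ext} lists what remains open. The main proofs are in the appendices.

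\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $n\ge2$, $(e_i)$ is the canonical basis, $P_S$ is the coordinate projection on $S$, and $v_S=P_Sv$. A \emph{sign vector} of $x$ on $S$ is a vector $\sigma$ that vanishes outside $S$, with $|\sigma_i|=1$ and $x_i=|x_i|\sigma_i$ for $i\in S$. We write $\|\cdot\|_q$ for the $\ell_q$ norm and $\|\zeta\|_{L^q}=(\E|\zeta|^q)^{1/q}$. The constants $c,C,C_0,C_1$, and those implied by $\lesssim$, are universal.

\subsection{Sampling strategy}

A \emph{dictionary} is a family of matrices $B_1,\dots,B_M$ with $n$ columns such that $\sum_kB_k^*B_k=\Id$. The main example is a partition of the rows of a unitary matrix $A_0$. Let $\pi$ be a probability on $\{1,\dots,M\}$ with positive weights, and let $K,K_1,\dots,K_m$ be independent with law $\pi$. As in \cite{BBW}, the sensing matrix is
\[
A=\frac1{\sqrt m}\Big(\frac{1}{\sqrt{\pi_{K_\ell}}}B_{K_\ell}\Big)_{1\le\ell\le m}.
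\]
Setting $X_k=B_k^*B_k/\pi_k$, we have $A^*A=\frac1m\sum_\ell X_{K_\ell}$ and $\E X_K=\Id$.

\section{Main results}\label{sec:main}

\subsection{Fundamental quantities}

\begin{definition}\label{def:gamma}
For a nonempty set $S$ and $1\le i\le n$, let
\[
\Theta_i=\max_k\|e_i^*X_kP_S\|_1,\qquad
\Upsilon_i=\sup_{\|v\|_\infty\le1}\E|e_i^*X_KP_Sv|^2,\qquad
\Gamma_i=\max(\Theta_i,\Upsilon_i).
\]
Their maxima over all $i$ are the quantities $\Theta(S,\pi)$, $\Upsilon(S,\pi)$, $\Gamma(S,\pi)$ of \cite{BBW}. We also set $\Gin=\max_{i\in S}\Gamma_i$.
\end{definition}

Since $\E X_K=\Id$, we have $\Theta_i\ge1$ for $i\in S$. Since $P_SX_kP_S$ is Hermitian,
\begin{equation}\label{eq:op}
\|P_SX_kP_S\|_{2\to2}\le\|P_SX_kP_S\|_{\infty\to\infty}\le\min(\Gin,\Theta).
\end{equation}

\begin{definition}
The \emph{local rank} of the dictionary is the least integer $b$ with the following property: there is a partition of $\{1,\dots,n\}$, independent of $k$, with respect to which every $X_k$ is block diagonal with diagonal blocks of rank at most $b$.
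\end{definition}

The trivial partition shows that $b$ is at most the largest number of rows of a block. It can be much smaller, as in Section \ref{sec:lines}.

\subsection{Exact recovery guarantees}

\begin{theorem}\label{thm:fixed}
Consider any dictionary, and let $x\in\C^n$ be supported on a set $S$ of size $s\ge1$. The probability that $x$ is not recovered is at most $2\eta$, where
\begin{equation}\label{eq:eta}
\eta=s\exp\Big(-\frac{cm}{\Gin}\Big)+\sum_{j\notin S}\exp\Big(-\frac{cm}{\Gamma_j}\Big)
\end{equation}
and terms with $\Gamma_j=0$ are zero. In particular, $x$ is recovered with probability at least $1-\varepsilon$ if
\[
m\ge c^{-1}\,\Gamma(S,\pi)\ln(2n/\varepsilon).
\]
\end{theorem}

The proof is in Appendix \ref{app:fixed}. The factor $\ln(s)$ in \eqref{eq:BBW} is the number of batches in the golfing scheme. In our certificate, the term of degree $r$ needs only $r$ batches, and we estimate its moment of order about $\ln(s/\eta)/r$. The two dependences on $r$ cancel.

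\subsection{Uniform recovery guarantees}

\begin{theorem}\label{thm:uniform}
Consider a dictionary of local rank $b$. Let $\gamma\ge1$ and $\varepsilon\in(0,1)$, and assume that
\begin{equation}\label{eq:munif}
m\ge C\gamma\,\big((b+\ln\gamma)\ln n+\ln(1/\varepsilon)\big).
\end{equation}
With probability at least $1-\varepsilon$, the following holds for all sets $S$ with $\Gamma(S,\pi)\le\gamma$ simultaneously.
\begin{enumerate}
\item[(i)] Every $h\in\C^n$ satisfies
\begin{equation}\label{eq:nsp}
\|h_S\|_1\le\tfrac14\|h\|_1+17\sqrt{|S|}\,\|Ah\|_2 .
\end{equation}
\item[(ii)] For all $x\in\C^n$, $\delta\ge0$ and $y$ with $\|y-Ax\|_2\le\delta$, every minimizer $\hat x$ of $\|z\|_1$ subject to $\|y-Az\|_2\le\delta$ satisfies
\[
\|\hat x-x\|_1\le4\|x_{S^c}\|_1+136\sqrt{|S|}\,\delta .
\]
\end{enumerate}
In particular, every vector supported on such a set is recovered.
\end{theorem}

The proof is in Appendix \ref{app:uniform}.

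\begin{remark}
Suppose that $b+\ln\gamma\lesssim\ln s$. Then, up to the constant, \eqref{eq:munif} is implied by \eqref{eq:BBW} with $\Gamma=\gamma$. In that case the number of blocks that \cite{BBW} requires for one signal is enough for the whole class.
\end{remark}

\subsection{Stochastic signal models}

\begin{proposition}\label{prop:signs}
Consider any dictionary. Let $x$ have support $S$, with signs $(x_i/|x_i|)_{i\in S}$ that are independent, centered, and independent of $A$. If
\[
m\ge C\,\Theta(S,\pi)\ln^{3/2}(n/\varepsilon),
\]
then $x$ is recovered with probability at least $1-\varepsilon$.
\end{proposition}

The proof is in Appendix \ref{app:signs}.

\section{Applications}\label{sec:appli}

\subsection{Isolated measurements with arbitrary support}

Let $A_0$ be the Walsh matrix, that is, the Fourier transform of $\F_2^d$ with $n=2^d$. Draw its rows uniformly. Then $\Gamma(S,\pi)=|S|$ for every $S$. Two known obstructions show that our two rates cannot be improved in general.

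For a fixed signal, we use the Dirac comb argument of \cite{CRT}. Let $S$ be a proper subspace and $x=\mathbf 1_S$. The transform of $x$ is supported on $S^\perp$, which has dimension $\log_2(n/s)$ and probability $1/s$. If $m\le\frac s2\log_2(n/s)$, Markov's inequality shows that, with probability at least $1/2$, the frequencies drawn in $S^\perp$ do not span it. Some $t\notin S$ is then orthogonal to all of them, and $A\mathbf 1_{S+t}=A\mathbf 1_S$. So $m\gtrsim\Gamma\ln n$ is necessary when $s\le\sqrt n$.

For uniform recovery, let $s$ be a power of two with $\log_2^{12}n\le s\le\sqrt n$. By \cite{BLLMR}, if the rows are kept independently and their expected number is at most $cs\ln(s)\ln(n/s)$, the kernel contains a nonzero $s$-sparse vector with probability $1-o(1)$. Comparison with a Poisson number of draws transfers this to our model. So $m\gtrsim\gamma\ln\gamma\ln n$ is necessary in Theorem \ref{thm:uniform}. For this particular matrix, the matching upper bound is due to \cite{BIK}.

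\subsection{Isolated measurements with structured sparsity}

\subsubsection{The identity matrix}

Take $A_0=\Id$, a proper subset $S$, and $\pi_k=1/(2s)$ for $k\in S$. Then $\Gin=2s$, and $\Gamma_j=0$ outside $S$. Theorem \ref{thm:fixed} requires $m\gtrsim s\ln(2s/\varepsilon)$. This is the coupon collector rate, and it does not involve $n$. The bound of \cite[Corollary 4.2]{BBW} is $s\ln(s)\ln(n/\varepsilon)$.

\subsubsection{The Fourier--Haar transform}

Let $A_0$ be the one-dimensional Fourier--Haar matrix. Its columns are grouped in wavelet scales and its rows in dyadic frequency bands, band $j$ having $O(2^j)$ rows. Fix integers $s_r\ge0$, not all zero. Give each row of band $j$ the probability
\begin{equation}\label{eq:pi}
\tilde\pi_j\ \propto\ 2^{-j}\sum_r2^{-|j-r|/2}s_r .
\end{equation}
If $S$ has at most $s_r$ elements in scale $r$ for every $r$, then \cite[Appendix D.3]{BBW} gives
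\begin{equation}\label{eq:FH}
\Gamma(S,\pi)\lesssim\max_j\frac{2^{-j}}{\tilde\pi_j}\sum_r2^{-|j-r|/2}s_r\lesssim\sum_rs_r .
\end{equation}
Inserting this estimate in the two theorems yields the following result.

\begin{corollary}
Let $s=\sum_rs_r$, and consider the vectors with at most $s_r$ nonzero entries in each scale $r$. With probability at least $1-\varepsilon$, a fixed such vector is recovered if $m\ge Cs\ln(n/\varepsilon)$, and all of them are recovered if
\[
m\ge Cs\,\big(\ln(2s)\ln n+\ln(1/\varepsilon)\big).
\]
\end{corollary}

For the same class and decoder, the results of \cite{LA} require of the order of $\rho\,s\ln(m)\ln^2(s)\ln^3(n)$ measurements, where $\rho=\max_{j,r}s_j/s_r$.

\subsection{Structured acquisition and structured sparsity}

\subsubsection{Parallel lines in MRI}\label{sec:lines}

View $x$ as a $\sqrt n\times\sqrt n$ array, and let $A_0=\phi\otimes\phi$ with $\phi$ unitary. The $k$-th horizontal line is the block $B_k=\phi_{k,:}\otimes\phi$, so that
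\[
B_k^*B_k=(\phi_{k,:}^*\phi_{k,:})\otimes\Id .
\]
This matrix has rank $\sqrt n$, but the partition of the array into columns shows that the local rank is $1$. Moreover, $\Gamma(S,\pi)$ is the maximum over the columns of the corresponding one-dimensional quantity. Hence \eqref{eq:FH} applies column by column.

\begin{corollary}
Let $\phi$ be the Fourier--Haar matrix. Consider the arrays in which every column has at most $s_r^c$ nonzero entries in each scale $r$, and let $s^c=\sum_rs_r^c\ge1$. Draw the lines according to \eqref{eq:pi} with $s_r=s_r^c$. With probability at least $1-\varepsilon$, a fixed such array is recovered if $m\ge Cs^c\ln(n/\varepsilon)$, and all of them are recovered if
\[
m\ge Cs^c\big(\ln(2s^c)\ln n+\ln(1/\varepsilon)\big).
\]
\end{corollary}

For a single image, \cite[Corollary 4.10]{BBW} requires of the order of $s^c\ln(s)\ln(n/\varepsilon)$ lines, where the total sparsity $s$ can be as large as $s^c\sqrt n$.

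\subsubsection{The limits of uniform recovery}

\begin{proposition}\label{prop:limit}
Let $t\ge1$ be an integer and $n=2^{12t}$. There are a partition of the rows of the $n\times n$ Walsh matrix and a distribution $\pi$ with the following property. If $m\le t^3$, then with probability at least $1-3t^32^{-t}$ there is a set $S$ such that
\[
|S|=\sqrt n,\qquad\Gamma(S,\pi)\le4,\qquad A\mathbf 1_S=0 .
\]
\end{proposition}

The proof is in Appendix \ref{app:limit}. In this example, $O(\ln n)$ blocks recover any fixed signal of the class, while no decoder recovers the whole class from $c\ln^3n$ blocks. So the term $b$ in \eqref{eq:munif} cannot be removed, nor replaced by $\ln(s)$.

\section{Extensions}\label{sec:ext}

The proofs of Theorems \ref{thm:fixed} and \ref{thm:uniform} use isotropy only through $\E X_KP_S=P_S$. They therefore allow $\pi_k=0$ for blocks with $B_kP_S=0$.

Two questions remain open. We do not know the optimal dependence on $b$ in \eqref{eq:munif}. This matters for radial lines and for mixtures of horizontal and vertical lines, which are covered by Theorem \ref{thm:fixed} but may have a large local rank. We also do not know whether $\ln\gamma$ can be replaced by $\ln s$ when $\gamma$ is superpolynomial in the support size $s$.

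\appendix

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}

Let $\sigma$ be a sign vector of $x$ on $S$. Let $H$ be the matrix $P_SA^*AP_S$, viewed as an operator on $\C^S$, and let
\[
Q=\max_{j\notin S}\|P_SA^*Ae_j\|_2 .
\]
We use the following form of the inexact duality lemma of \cite{Gross,CP}.

\begin{lemma}\label{lem:dual}
Suppose that $H\succeq\frac12\Id$ and that some $v$ in the range of $A^*$ satisfies
$2Q\|v_S-\sigma\|_2+\|v_{S^c}\|_\infty<1$. Then $x$ is recovered.
\end{lemma}

\begin{proof}
Let $h\ne0$ with $Ah=0$. From $Hh_S=-P_SA^*Ah_{S^c}$ we get $\|h_S\|_2\le2Q\|h_{S^c}\|_1$, so $h_{S^c}\neq0$. As $v^*h=0$, it follows that $|\sigma^*h|=|(\sigma-v)^*h|<\|h_{S^c}\|_1$. Hence
$\|x+h\|_1\ge\|x\|_1+\Re(\sigma^*h)+\|h_{S^c}\|_1>\|x\|_1$.
\end{proof}

\paragraph{Step 1: parameters.}
Let $C_1$ be the constant of Lemma \ref{lem:in}. Choose $c$ so that
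\[
\lambda:=\max(4C_1,32)\sqrt c\le e^{-5}.
\]
We may assume that $\eta\le1/2$. Set
\[
p_0=8\ln(1/\eta),\qquad p=8\ln(s/\eta),\qquad L=\lfloor p/2\rfloor .
\]
Then $p\ge p_0>5$. The first term of \eqref{eq:eta} gives $p\,\Gin\le8cm$. In particular, $p/4\le L\le m$.

\paragraph{Step 2: the certificate.}
Let $Y_k=(\Id-X_k)P_S$, so that $\E Y_K=0$. Put $W_0=\sigma$ and, for $1\le r\le L$,
\[
W_r=\frac{(m-r)!}{m!}\sum_{\ell_1,\dots,\ell_r\text{ distinct}}Y_{K_{\ell_r}}\cdots Y_{K_{\ell_1}}\sigma .
\]
The vector $P_SW_{r-1}-W_r$ is the average of the vectors $X_{K_{\ell_r}}P_SY_{K_{\ell_{r-1}}}\cdots Y_{K_{\ell_1}}\sigma$, so it lies in the range of $A^*$. The same is true of $v=\sum_{r=1}^L(P_SW_{r-1}-W_r)$, and
\begin{equation}\label{eq:v}
v_S-\sigma=-P_SW_L,\qquad v_{S^c}=-\sum_{r=1}^LP_{S^c}W_r .
\end{equation}

\paragraph{Step 3: moments of $W_r$.}
Fix $1\le r\le L$, and let $d=\lfloor m/r\rfloor\ge m/(2r)$ and $q=p/r\ge2$. For $1\le i\le r$, let $\Delta_i$ be the average of $Y_{K_\ell}$ over $(i-1)d<\ell\le id$. These $r$ matrices are independent. Averaging $\Delta_r\cdots\Delta_1\sigma$ over all permutations of the sample gives $W_r$. By Minkowski's inequality, each moment of order at least one of a seminorm of $W_r$ is bounded by the same moment for $\Delta_r\cdots\Delta_1\sigma$.

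We have $q\Gin/d\le2p\Gin/m\le16c$ and $\|\sigma\|_q=s^{r/p}\le e^r$. Applying Lemma \ref{lem:in} to one batch at a time, conditionally on the previous ones, gives
\[
\big\|\,\|P_S\Delta_i\cdots\Delta_1\sigma\|_q\big\|_{L^q}\le\lambda^ie^r\qquad(0\le i\le r).
\]
Use this with $i=r$. Then use it with $i=r-1$, and apply Lemma \ref{lem:out} to the last batch. Since $\|\cdot\|_\infty\le\|\cdot\|_q$ and $e\lambda\le e^{-4}$, we obtain
\begin{equation}\label{eq:moments}
\big\|\,\|P_SW_r\|_\infty\big\|_{L^q}\le e^{-4r},\qquad
\big\|\,\|P_{S^c}W_r\|_\infty\big\|_{L^{\min(q,p_0)}}\le re^{-4r}.
\end{equation}

\paragraph{Step 4: conclusion.}
Since $rq=p$, Markov's inequality and \eqref{eq:moments} give
\[
\P\big(\|P_SW_L\|_\infty>e^{-3L}\big)\le e^{-p},\qquad
\P\big(\|P_{S^c}W_r\|_\infty>re^{-3r}\big)\le e^{-p}+e^{-rp_0}.
\]
These $L+1$ probabilities sum to at most $(L+1)e^{-p}+2e^{-p_0}\le\eta^4+2\eta^8$.

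Next, $Q\le\sum_{i\in S}\|P_{S^c}A^*Ae_i\|_\infty$. Lemma \ref{lem:out} with $r=1$ and $w=e_i$ gives $\E Q\le s$, so $\P(Q>s/\eta^3)\le\eta^3$. Finally, by \eqref{eq:op} and \eqref{eq:chernoff}, the inequality $H\succeq\frac12\Id$ fails with probability at most
\[
2se^{-m/(12\Gin)}\le2se^{-p}\le2\eta^8 .
\]

The total probability of these events is at most $\eta^3+\eta^4+4\eta^8\le\eta$. Outside them, \eqref{eq:v} and $e^{-3L}\le(\eta/s)^6$ give
\[
2Q\|v_S-\sigma\|_2+\|v_{S^c}\|_\infty\le\frac{2s}{\eta^3}\sqrt s\,\Big(\frac\eta s\Big)^6+\sum_{r\ge1}re^{-3r}\le\frac14+\frac1{10}.
\]
Lemma \ref{lem:dual} finishes the proof. \qed

\subsection{Proof of Theorem \ref{thm:uniform}}\label{app:uniform}

We first treat blocks of rank at most $b$ and supports of a given size. Set
\[
\theta=\frac1{4000\gamma},\qquad G=4\cdot17^{2b},\qquad
R=4\ln(24/\varepsilon)+256\ln(4n)\ln(8G/\theta).
\]

\begin{proposition}\label{prop:core}
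Let $n,s\ge1$, and suppose that $X_k=D_k^*D_k$ with $D_k\in\C^{b\times n}$ for all $k$. If $m\ge R/\theta$, then with probability at least $1-\varepsilon$, inequality \eqref{eq:nsp} holds for all $h$ and all $S$ with $|S|=s$ and $\Gamma(S,\pi)\le\gamma$.
\end{proposition}

\begin{proof}
Let $\kappa=\gamma/s$ and $\tau_j=2^{-j}$, and let $J$ be an integer with $\tau_J\le\theta$. Write $\hat\pi$ for the empirical distribution of $K_1,\dots,K_m$.

We shall associate with $h$ sets $T_j$ of blocks that detect $h$ at scale $\tau_j$. These sets have short descriptions, so the sample cannot avoid them (Steps 1 to 3). Their empirical measure is controlled by $\|Ah\|_2$ (Step 4), and their probability controls $\|h_S\|_1$ (Step 5).

\paragraph{Step 1: states and corrections.}
Let $\mathcal A=\{\pm e_i,\pm\mathrm ie_i:1\le i\le n\}$. For a probability $\nu$ on $\mathcal A$ and a real function $g$ on $\mathcal A$, write $\nu(g)=\sum_a\nu(a)g(a)$. For $z\in\C^b$, let
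\[
f_{k,z}(a)=\Re(z^*D_ka),\qquad a\in\mathcal A .
\]
A \emph{state} is a pair $(\nu,j)$, where $\nu$ is a positive probability on $\mathcal A$ and $j\ge0$ is an integer. A state and a block $k$ define a norm on the real vector space $\C^b$:
\[
|z|_{k,\nu,j}=\max\Big\{\|f_{k,z}\|_\infty,\ \tau_j^{-1/2}\big(\nu(f_{k,z}^2)+\kappa\|z\|_2^2\big)^{1/2}\Big\}.
\]
By the volume bound, its unit ball contains a $1/8$-net for this norm with at most $17^{2b}$ points. Fix such a net. Let $\mathcal G(k,\nu,j)$ be the list of the functions $\pm f_{k,z}$ and $\pm f_{k,z}^2$, for $z$ in the net, with repetitions so that the list has length $G$. Every $g$ in the list satisfies
\begin{equation}\label{eq:g}
\|g\|_\infty\le1,\qquad\nu(g^2)\le\tau_j .
\end{equation}
To \emph{correct $\nu$ by $g$} is to replace it by $\nu^g=\nu e^{g/8}/\nu(e^{g/8})$. Finally, let
\[
T(\nu,j)=\big\{k:\ \nu(f_{k,z})>\tau_j\text{ for some }z\text{ with }|z|_{k,\nu,j}\le1\big\}.
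\]
None of these definitions involves the sample, $h$ or $S$.

\paragraph{Step 2: the good event.}
Consider the following weighted alphabet, whose letters act on states. Here $k\le M$, $\ell\le m$ and $r\le G$.
\begin{itemize}
\item The letter $\downarrow$ has weight $1/8$ and replaces $j$ by $j+1$.
\item The letter $(k,r)$ has weight $\pi_k/(8G)$ and corrects $\nu$ by the $r$-th function of $\mathcal G(k,\nu,j)$.
\item The letter $[\ell,r]$ has weight $1/(8mG)$ and acts as $(K_\ell,r)$.
\end{itemize}
The weights sum to $3/8$. The weight $w(\omega)$ of a finite word $\omega$ is the product of the weights of its letters. Apply $\omega$ to the initial state, in which $\nu$ is uniform and $j=0$. Let $T_\omega$ be the set $T(\nu,j)$ of the final state, and put
\[
Z_\omega=m\big(\tfrac12\pi(T_\omega)-\hat\pi(T_\omega)\big).
\]

Fix $\omega$, of length $|\omega|$, and let $I$ be the set of sample indices $\ell$ that occur in it. Conditionally on $(K_\ell)_{\ell\in I}$, the set $T_\omega$ is fixed. With $P=\pi(T_\omega)$, we have
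\[
Z_\omega\le\frac{|\omega|}2+\sum_{\ell\notin I}\Big(\frac P2-\mathbf 1_{K_\ell\in T_\omega}\Big),
\qquad e^{P/2}\big(1-(1-e^{-1})P\big)\le1 .
\]
Hence $\E e^{Z_\omega}\le e^{|\omega|/2}$. Define
\[
\Phi(\omega)=\sum_{\omega'}w(\omega')\,e^{Z_{\omega\omega'}},
\]
where $\omega'$ runs over all finite words, including the empty one. The series converges because $Z\le m/2$. Moreover $\E\Phi(\emptyset)\le\sum_{t\ge0}(3\sqrt e/8)^t\le3$. So, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:good}
\Phi(\emptyset)\le3/\varepsilon .
\end{equation}
From now on we fix a sample satisfying \eqref{eq:good}. The rest of the proof is deterministic.

Splitting off the first letter $\alpha$ of $\omega'$ gives $\Phi(\omega)=e^{Z_\omega}+\sum_\alpha w(\alpha)\Phi(\omega\alpha)$. Therefore:
\begin{enumerate}
\item[(a)] $Z_\omega\le\ln\Phi(\omega)$;
\item[(b)] any set of letters of total weight at least $\beta>0$ contains a letter $\alpha$ with $\Phi(\omega\alpha)\le\Phi(\omega)/\beta$.
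\end{enumerate}

\paragraph{Step 3: the descent.}
By homogeneity, assume that $\|\Re h\|_1+\|\Im h\|_1=1$. Then $1/\sqrt2\le\|h\|_1\le1$, and $h=\sum_au(a)\,a$ for a probability $u$ on $\mathcal A$. Define
\[
V(\nu,j)=\big\{k:\ u(g)-\nu(g)>\tau_j/4\text{ for some }g\in\mathcal G(k,\nu,j)\big\}.
\]
We build a word letter by letter, starting from the empty word. Let $(\nu,j)$ be the current state.
\begin{itemize}
\item Suppose that $(\pi+\hat\pi)(V(\nu,j))>\theta$. The letters that correct $\nu$ by a function $g$ with $u(g)-\nu(g)>\tau_j/4$ then have total weight at least $\theta/(8G)$. By (b), we can append one that multiplies $\Phi$ by at most $8G/\theta$.
\item Otherwise, record $\nu_j=\nu$, $T_j=T(\nu,j)$ and $V_j=V(\nu,j)$. Stop if $j=J$. If $j<J$, append $\downarrow$, which multiplies $\Phi$ by at most $8$.
\end{itemize}
Let $\KL(u\|\nu)=\sum_au(a)\ln(u(a)/\nu(a))$. By \eqref{eq:g} and the bound $e^t\le1+t+t^2$ for $|t|\le1$, a correction at level $j$ satisfies
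\[
\KL(u\|\nu)-\KL(u\|\nu^g)=\frac{u(g)}8-\ln\nu(e^{g/8})
\ge\frac{u(g)-\nu(g)}8-\frac{\nu(g^2)}{64}\ge\frac{\tau_j}{64}.
\]
The relative entropy is nonnegative and starts at no more than $\ln(4n)$. So the construction stops, and the numbers $t_j$ of corrections at level $j$ satisfy $\sum_j\tau_jt_j\le64\ln(4n)$. By (a) and \eqref{eq:good},
\[
m\big(\tfrac12\pi(T_j)-\hat\pi(T_j)\big)\le\ln(3/\varepsilon)+j\ln8+(t_0+\dots+t_j)\ln(8G/\theta).
\]
Multiply by $2\tau_j/m$ and sum over $0\le j\le J$. Since $\sum_{j\ge i}\tau_j\le2\tau_i$ and $\sum_jj\tau_j\le2$, we get
\begin{equation}\label{eq:transfer}
\sum_j\tau_j\pi(T_j)\le2\sum_j\tau_j\hat\pi(T_j)+\frac Rm\le2\sum_j\tau_j\hat\pi(T_j)+\theta .
\end{equation}

By construction, $\pi(V_j)\le\theta$ and $\hat\pi(V_j)\le\theta$. We claim that for $k\notin V_j$ and all $z\in\C^b$, with $|z|=|z|_{k,\nu_j,j}$,
\begin{equation}\label{eq:approx}
|(u-\nu_j)(f_{k,z})|\le\frac{\tau_j}2|z|,\qquad
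|(u-\nu_j)(f_{k,z}^2)|\le\frac{\tau_j}2|z|^2 .
\end{equation}
On the net, both left-hand sides are at most $\tau_j/4$. The first is the absolute value of a real linear form, whose norm is thus at most $\frac87\cdot\frac{\tau_j}4$. The second is the absolute value of a real quadratic form $F$. Let $N$ be the supremum of $|F|$ on the unit ball. By polarization, the associated bilinear form has norm at most $2N$. If $z'$ is a net point within $1/8$ of a point $z$ of the ball, then
\[
|F(z)-F(z')|\le2N\,|z-z'|\,|z+z'|\le N/2 .
\]
So $N\le\tau_j/4+N/2$, which proves the claim.

\paragraph{Step 4: the sampled blocks.}
Let $k\in T_j\setminus V_j$. By \eqref{eq:approx}, some $z$ in the unit ball satisfies
$\Re(z^*D_kh)=u(f_{k,z})>\tau_j/2$. Since $\|z\|_2^2\le\tau_j/\kappa$, this forces $\tau_j\le4\|D_kh\|_2^2/\kappa$. For fixed $k$, the sum of the $\tau_j$ obeying this inequality is at most $8\|D_kh\|_2^2/\kappa$. Averaging with respect to $\hat\pi$ gives
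\begin{equation}\label{eq:sample}
\sum_j\tau_j\hat\pi(T_j)\le\frac8\kappa\|Ah\|_2^2+2\theta .
\end{equation}

\paragraph{Step 5: the support.}
Let $|S|=s$ and $\Gamma(S,\pi)\le\gamma$, and let $\sigma$ be a sign vector of $h$ on $S$. Set
\[
z_k=D_k\sigma/\gamma,\qquad f_k=f_{k,z_k},\qquad v_k=u(f_k^2)+\kappa\|z_k\|_2^2 .
\]
Thus $f_k(a)=\Re(\sigma^*X_ka)/\gamma$. The bound $\Theta\le\gamma$ gives $\|f_k\|_\infty\le1$. The bound $\Upsilon\le\gamma$ gives $\E f_K(a)^2\le1/\gamma$ for every $a\in\mathcal A$. Isotropy gives $\E\|z_K\|_2^2=s/\gamma^2$ and $\E\,\sigma^*X_Kh=\|h_S\|_1$. Hence
\begin{equation}\label{eq:pop}
\E\,u(f_K)=\|h_S\|_1/\gamma,\qquad\E\,v_K\le2/\gamma .
\end{equation}

Let $k\notin T_j\cup V_j$ and $\rho=|z_k|_{k,\nu_j,j}$. If $\rho>1$, the maximum defining $\rho$ is attained by its second term, and \eqref{eq:approx} gives $\tau_j\rho^2\le v_k+\tau_j\rho^2/2$. So in all cases $\rho\le\max(1,\sqrt{2v_k/\tau_j})$. As $k\notin T_j$, we also have $\nu_j(f_k)\le\tau_j\rho$. Using \eqref{eq:approx} once more,
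\[
u(f_k)\le\tfrac32\tau_j\rho\le\tfrac32\max\big(\tau_j,\sqrt{2v_k\tau_j}\big)\le\frac{v_k}{16}+18\tau_j .
\]
For every $k$, put $\psi_k=(u(f_k)-v_k/16)/18$. We have shown that $\psi_k>\tau_j$ implies $k\in T_j\cup V_j$. Since $\psi_k\le1$, summing a geometric series gives
\[
\psi_k\le\tau_J+\sum_{j=0}^J\tau_j\mathbf 1_{\psi_k>\tau_j}.
\]
Together with \eqref{eq:transfer} and \eqref{eq:sample}, this yields
\[
\E\,\psi_K\le3\theta+\sum_j\tau_j\pi(T_j)\le8\theta+\frac{16}\kappa\|Ah\|_2^2 .
\]
By \eqref{eq:pop},
\[
\|h_S\|_1\le\frac18+144\gamma\theta+288s\|Ah\|_2^2\le\frac16+288s\|Ah\|_2^2 .
\]
As $\|h_S\|_1\le1$ and $\min(1,t^2)\le t$ for $t\ge0$, we get $\|h_S\|_1\le\frac16+17\sqrt s\|Ah\|_2$. Since $\frac16\le\frac1{4\sqrt2}\le\frac14\|h\|_1$, this proves \eqref{eq:nsp}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:uniform}]
Take a partition as in the definition of the local rank. On each cell $\Omega$, the matrices $P_\Omega X_kP_\Omega$ have rank at most $b$, and their mean is the identity of $\C^\Omega$. For this family, the quantity $\Gamma$ of $S\cap\Omega$ is at most $\Gamma(S,\pi)$.

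There are $n$ pairs $(\Omega,s)$ with $1\le s\le|\Omega|$. Apply Proposition \ref{prop:core} to each of them, with failure probability $\varepsilon/n$. This is allowed by \eqref{eq:munif}, because $\ln(8G/\theta)\lesssim b+\ln\gamma$. With probability at least $1-\varepsilon$, for all $h$, all admissible $S$ and all $\Omega$,
\[
\|h_{S\cap\Omega}\|_1\le\tfrac14\|h_\Omega\|_1+17\sqrt{|S\cap\Omega|}\,\|Ah_\Omega\|_2 .
\]
Since $A^*A$ is block diagonal, $\sum_\Omega\|Ah_\Omega\|_2^2=\|Ah\|_2^2$. Summing over $\Omega$ and using the Cauchy--Schwarz inequality proves (i).

For (ii), let $h=\hat x-x$. Then $\|Ah\|_2\le2\delta$. From $\|\hat x\|_1\le\|x\|_1$ and (i),
\[
\|h\|_1\le2\|h_S\|_1+2\|x_{S^c}\|_1\le\tfrac12\|h\|_1+68\sqrt{|S|}\,\delta+2\|x_{S^c}\|_1 ,
\]
and (ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:signs}}\label{app:signs}

We use the classical least-squares certificate, and treat its leading term separately. Keep the notation $\sigma,H,Q$ of Appendix \ref{app:fixed}. Let $p=\ln(13n/\varepsilon)$ and $t=p^{-1/4}/8$. For $C$ large enough, $m\ge512\,\Theta p^{3/2}$.

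For $j\notin S$, the vector $\zeta_j=P_SX_Ke_j$ is centered, and $\|\zeta_j\|_2\le\|\zeta_j\|_1\le\Theta$. By \eqref{eq:op}, $\|\zeta_j\|_2^2\le\Theta\,e_j^*X_Ke_j$, so $\E\|\zeta_j\|_2^2\le\Theta$. By \eqref{eq:chernoff} and \eqref{eq:vector}, outside an event of probability $4ne^{-p}$ we have $\|H-\Id\|_{2\to2}\le t$ and $Q\le t$. The vector $v=A^*AP_SH^{-1}\sigma$ then satisfies $v_S=\sigma$ and, for $j\notin S$,
\[
v_j=e_j^*A^*A\sigma+y_j^*\sigma,\qquad y_j=(H^{-1}-\Id)P_SA^*Ae_j,\qquad\|y_j\|_2\le2t^2 .
\]
Conditionally on such a matrix $A$, \eqref{eq:hoeffding} gives $|y_j^*\sigma|\le1/3$ except with probability $4e^{-p}$.

For the leading term, let $\Sigma=\E\zeta_j\zeta_j^*$ and $F(\sigma)=\sigma^*\Sigma\sigma$. The mean of $F$ over the signs is $\operatorname{tr}\Sigma\le\Theta$. For fixed $\sigma$ and any unit vector $w$ supported on $S$,
\[
|w^*\Sigma\sigma|\le\Theta\,\E|w^*X_Ke_j|\le\Theta\,(\E\,w^*X_Kw)^{1/2}(\E\,e_j^*X_Ke_j)^{1/2}=\Theta .
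\]
So $\|\Sigma\sigma\|_2\le\Theta$. By convexity, changing $\sigma_i$ lowers $F$ by at most $4|(\Sigma\sigma)_i|$. Thus \eqref{eq:BLM} applies with $V=16\Theta^2$, and $F(\sigma)\le7\Theta\sqrt p$ except with probability $e^{-p}$.

Conditionally on such a $\sigma$, the number $e_j^*A^*A\sigma$ is an average of $m$ independent centered variables, bounded by $\Theta$ and of variance $F(\sigma)$. By \eqref{eq:bernstein}, its modulus exceeds $1/3$ with probability at most $4e^{-p}$. A union bound gives $\|v_{S^c}\|_\infty\le2/3$ and $H\succeq\frac12\Id$ with probability at least $1-13ne^{-p}=1-\varepsilon$. Lemma \ref{lem:dual} then applies. \qed

\section{Concentration inequalities}

We collect the known inequalities used in the proofs.

\paragraph{Scalar sums.}
Let $\zeta_1,\dots,\zeta_d$ be independent copies of a complex variable $\zeta$, and let $\bar\zeta_d$ be their average. If $\E\zeta=0$, $|\zeta|\le B$ and $\E|\zeta|^2\le V$, Bernstein's inequality for the real and imaginary parts gives
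\begin{equation}\label{eq:bernstein}
\P(|\bar\zeta_d|>t)\le4\exp\Big(-\frac{dt^2}{4(V+Bt)}\Big).
\end{equation}
For any $\zeta$ and $q\ge2$, Rosenthal's inequality in the form of \cite[Theorem 4.1]{Pinelis} gives
\begin{equation}\label{eq:rosenthal}
\|\bar\zeta_d-\E\zeta\|_{L^q}\le C_0\big(\sqrt{q/d}\,\|\zeta\|_{L^2}+q\,d^{1/q-1}\|\zeta\|_{L^q}\big).
\end{equation}
If the $\sigma_i$ are independent, centered and of modulus one, Hoeffding's inequality gives
\begin{equation}\label{eq:hoeffding}
\P(|y^*\sigma|>t)\le4\exp\big(-t^2/(4\|y\|_2^2)\big).
\end{equation}

\paragraph{Matrix and vector sums.}
Let $0<t\le1$. If the $Z_\ell$ are i.i.d.\ positive semidefinite $s\times s$ matrices with mean $\Id$ and norm at most $g$, then \cite[Theorem 1.1]{Tropp} gives
\begin{equation}\label{eq:chernoff}
\P\Big(\Big\|\frac1m\sum_{\ell=1}^mZ_\ell-\Id\Big\|_{2\to2}>t\Big)\le2s\,e^{-mt^2/(3g)}.
\end{equation}
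If the $\zeta_\ell$ are i.i.d.\ centered vectors with $\|\zeta_\ell\|_2\le g$ and $\E\|\zeta_\ell\|_2^2\le g$, then \cite[Theorem 2.6]{CP} gives
\begin{equation}\label{eq:vector}
\P\Big(\Big\|\frac1m\sum_{\ell=1}^m\zeta_\ell\Big\|_2>t\Big)\le2e^{-mt^2/(8g)}.
\end{equation}

\paragraph{Functions of independent variables.}
Let $F$ be a real function of independent variables, and let $F_i$ be its infimum over the $i$-th variable. If $\sum_i(F-F_i)^2\le V$ everywhere, then \cite[Theorem 6.7]{BLM} gives
\begin{equation}\label{eq:BLM}
\P(F>\E F+t)\le e^{-t^2/(2V)}\qquad(t>0).
\end{equation}

\section{Auxiliary estimates}

In this section $\Delta=\frac1d\sum_{\ell=1}^d(\Id-X_{K_\ell})P_S$, and $w\in\C^n$ is fixed.

\begin{lemma}\label{lem:in}
If $q\ge2$ and $d\ge q\Gin$, then
\[
\big\|\,\|P_S\Delta w\|_q\big\|_{L^q}\le C_1\sqrt{q\Gin/d}\ \|w_S\|_q .
\]
\end{lemma}

\begin{proof}
We may assume that $w\in\C^S$. Let $Z=P_SX_KP_S$ and $g=\Gin$. By \eqref{eq:op}, $\E Z^2\preceq g\,\E Z=g\,\Id$ on $\C^S$. Together with Definition \ref{def:gamma}, this gives, for all $y\in\C^S$,
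\begin{equation}\label{eq:ends}
\sum_{i\in S}\E|(Zy)_i|^2\le g\|y\|_2^2,\qquad
\|Zy\|_\infty\le g\|y\|_\infty,\qquad
\max_{i\in S}\E|(Zy)_i|^2\le g\|y\|_\infty^2 .
\end{equation}
View $Zy$ as a function of $(K,i)$, under the product of $\pi$ and the counting measure. The Riesz--Thorin theorem, between the first two bounds, gives
\begin{equation}\label{eq:RT1}
\Big(\sum_{i\in S}\|(Zw)_i\|_{L^q}^q\Big)^{1/q}\le g^{1-1/q}\|w\|_q .
\end{equation}
Now fix functions $\xi_i$ of $K$ with $\E|\xi_i|^2\le1$. By the first and third bounds in \eqref{eq:ends}, the linear map $y\mapsto(\E[\xi_i(Zy)_i])_{i\in S}$ has norm at most $\sqrt g$ on $\ell_2$ and on $\ell_\infty$. By Riesz--Thorin, the same holds on $\ell_q$. Evaluating at $w$ and optimizing each $\xi_i$ gives
\begin{equation}\label{eq:RT2}
\Big(\sum_{i\in S}\|(Zw)_i\|_{L^2}^q\Big)^{1/q}\le\sqrt g\,\|w\|_q .
\end{equation}
Apply \eqref{eq:rosenthal} to each $\zeta=(Zw)_i$, take the $\ell_q$ norm in $i$, and use \eqref{eq:RT1} and \eqref{eq:RT2}. With $t=qg/d\le1$, we obtain
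\[
\big\|\,\|P_S\Delta w\|_q\big\|_{L^q}\le C_0\big(\sqrt t+q^{1/q}t^{1-1/q}\big)\|w\|_q\le3C_0\sqrt t\,\|w\|_q .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:out}
Suppose that $c\le1/256$ and that $\eta\le1/2$ in \eqref{eq:eta}. Let $p_0=8\ln(1/\eta)$, $1\le r\le m$ and $d=\lfloor m/r\rfloor$. Then
\[
\big\|\,\|P_{S^c}\Delta w\|_\infty\big\|_{L^{p_0}}\le32\sqrt c\;r\,\|w_S\|_\infty .
\]
\end{lemma}

\begin{proof}
Assume that $\|w_S\|_\infty=1$. For $j\notin S$, the variable $e_j^*X_KP_Sw$ is centered, and both its modulus and its variance are at most $\Gamma_j$. Let $z\ge1$ and $t=16\sqrt c\,rz$. Then $1+t\le2rz$ and $d\ge m/(2r)$, so \eqref{eq:bernstein} gives
\[
\P(|e_j^*\Delta w|>t)\le4\exp(-16z\,cm/\Gamma_j).
\]
Set $N=\|P_{S^c}\Delta w\|_\infty/(16\sqrt c\,r)$. Summing over $j$ gives $\P(N>z)\le4\eta^{16z}=4e^{-2p_0z}$. Therefore
\[
\E N^{p_0}\le1+4\int_1^\infty p_0z^{p_0-1}e^{-2p_0z}\,dz\le1+4e^{-p_0}\le2 .\qedhere
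\]
\end{proof}

\section{Proof of Proposition \ref{prop:limit}}\label{app:limit}

\paragraph{The dictionary.}
Let $E=\F_2^{2t}$ and $U=E\times E\times E$, so that $|U|=\sqrt n$. Index the columns of the Walsh matrix by $(y,z)\in U\times U$ and its rows by $(\xi,\alpha)\in U\times U$. The entries are $n^{-1/2}(-1)^{\xi\cdot y+\alpha\cdot z}$. The blocks are the nonempty sets
\[
I_{\alpha,\beta}=\{(\xi,\alpha):\ \xi\in U,\ \xi\cdot\alpha=\beta\},\qquad\alpha\in U,\ \beta\in\F_2 .
\]
Give $I_{\alpha,\beta}$ the probability $|I_{\alpha,\beta}|/n$. The label $\alpha$ of a random block is then uniform on $U$.

The entry of $X_{\alpha,\beta}$ in position $((y,z),(y',z'))$ is the average of $(-1)^{\xi\cdot(y+y')+\alpha\cdot(z+z')}$ over the block. It has modulus $1$ if $y+y'\in\{0,\alpha\}$, and vanishes otherwise. Let $S=\{(y,F(y)):y\in U\}$ be the graph of any map $F:U\to U$. Each row of $X_{\alpha,\beta}P_S$ has at most two nonzero entries. Hence $\Theta\le2$, $\Upsilon\le4$ and $\Gamma(S,\pi)\le4$.

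\paragraph{A graph in the kernel.}
Let $P$ be a trilinear form on $E\times E\times E$, viewed as a cubic polynomial on $U$, and let $F=\nabla P$ be its formal gradient. Then
\begin{equation}\label{eq:cubic}
\alpha\cdot\big(F(y+\alpha)-F(y)\big)=P(\alpha)\qquad\text{for all }y,\alpha\in U .
\end{equation}
By linearity, it suffices to check this for a monomial $y_1y_2y_3$. The left-hand side is then
\[
2(y_1\alpha_2\alpha_3+\alpha_1y_2\alpha_3+\alpha_1\alpha_2y_3)+3\alpha_1\alpha_2\alpha_3=\alpha_1\alpha_2\alpha_3\quad\text{in }\F_2 .
\]
Let $S$ be the graph of $F$. The Walsh coefficient of $\mathbf 1_S$ at $(\xi,\alpha)$ is $n^{-1/2}\sum_y(-1)^{\xi\cdot y+\alpha\cdot F(y)}$. By \eqref{eq:cubic}, the substitution $y\mapsto y+\alpha$ multiplies this sum by $(-1)^{\xi\cdot\alpha+P(\alpha)}$. So the coefficient vanishes on all of $I_{\alpha,\beta}$ whenever $P(\alpha)=\beta+1$.

Let $(\alpha_\ell,\beta_\ell)$ be the labels drawn, and write $\alpha_\ell=(\alpha_\ell',\alpha_\ell'',\alpha_\ell''')$. If the $m$ tensors $\alpha_\ell'\otimes\alpha_\ell''\otimes\alpha_\ell'''$ are linearly independent, we can choose $P$ with $P(\alpha_\ell)=\beta_\ell+1$ for all $\ell$. Then $A\mathbf 1_S=0$.

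\paragraph{Linear independence.}
Let $E'$ be a vector space over $\F_2$, and let $W\subset E\otimes E'$ be a subspace of dimension less than $t^i$. For $a\in E$, set $W_a=\{w\in E':a\otimes w\in W\}$. If $a_1,\dots,a_t$ are linearly independent, the subspaces $a_r\otimes W_{a_r}$ of $W$ are in direct sum. So the vectors $a$ with $\dim W_a\ge t^{i-1}$ span a space of dimension less than $t$. A uniform $a\in E$ therefore satisfies $\dim W_a<t^{i-1}$, except with probability at most $2^{-t}$.

Now let $W$ be the span of the first $\ell-1$ tensors, so that $\dim W<t^3$. Apply the observation with $i=3$ and $a=\alpha_\ell'$, and then with $i=2$ and $a=\alpha_\ell''$. Except with probability $2\cdot2^{-t}$, the space $\{w\in E:\alpha_\ell'\otimes\alpha_\ell''\otimes w\in W\}$ has dimension less than $t$. It then contains $\alpha_\ell'''$ with probability at most $2^{-t}$. So the $\ell$-th tensor lies in $W$ with probability at most $3\cdot2^{-t}$. A union bound over $\ell\le m\le t^3$ completes the proof. \qed

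\end{document}
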